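\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.3in]{geometry}

\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Ocal{{\mathcal O}}
\def\Kbar{{\bar K}}
\def\ab{\mathrm{ab}}
\def\Gal{\mathrm{Gal}}
\def\PGL{\mathrm{PGL}}
\def\ord{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Non-abelian arboreal Galois groups by counting]{Non-abelian arboreal Galois groups \\ by counting local inverse images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Leung-Petsche that a postcritically finite rational map over a number field has non-abelian arboreal Galois group at every non-preperiodic base point. The tools are Hensel's lemma, Northcott's theorem, and the pigeonhole principle. No equidistribution, Diophantine approximation, or theory of $p$-adic attracting cycles is needed. A separate short argument extends the proof to maps which are not postcritically finite.
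\end{abstract}

\maketitle

\section{Introduction}\label{IntroSect}

Throughout this paper $K$ is a number field, $f(x)\in K(x)$ is a rational map of degree $d\geq2$ with iterates $f^n$, and $\alpha$ is a point of $\PP^1(K)$. Adjoining to $K$ the points of
\[
f^{-n}(\alpha)=\{\beta\in\PP^1(\Kbar)\mid f^n(\beta)=\alpha\}
\]
produces a finite Galois extension $K_n/K$. These fields increase with $n$, and we write $K_\infty=K_\infty(f,\alpha)$ for their union. The group $\Gal(K_\infty/K)$ is the {\em arboreal Galois group} of the pair $(f,\alpha)$. Its study began with Odoni \cite{Odoni} and is surveyed by Jones \cite{Jones}. A point is {\em preperiodic} if its forward orbit is finite, and $f$ is {\em postcritically finite} (PCF) if all of its critical points have this property.

Arboreal Galois groups are rarely abelian. Andrews-Petsche \cite{AP} conjectured that, for a polynomial $f$ and a point $\alpha$ with infinite backward orbit, the only abelian examples up to conjugacy over $K^\ab$ are $(x^d,\zeta)$ and $(\pm T_d,\zeta+\zeta^{-1})$. Here $\zeta$ is a root of unity and $T_d$ is the Chebyshev polynomial; the sign was supplied in \cite{FOZ}. Ferraguti-Ostafe-Zannier \cite{FOZ} reduced the problem to PCF maps, and Leung-Petsche then reduced it to preperiodic base points by proving the following theorem. Our purpose is to give a simpler proof of it.

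\begin{thm}[Leung-Petsche \cite{LP}]\label{MainThm}
If a rational map $f$ of degree $d\geq2$ over a number field $K$ is PCF, and if $\alpha\in\PP^1(K)$ is not preperiodic for $f$, then the group $\Gal(K_\infty(f,\alpha)/K)$ is non-abelian.
\end{thm}

We know of three earlier routes to this result. The last two prove far more, including the whole Andrews-Petsche conjecture.
\begin{itemize}
\item[(a)] The proof in \cite{LP} rests on three substantial theorems: finiteness for the $S$-unit equation (or, alternatively, Silverman's theorem \cite{SilvermanInt} on integral points in orbits), the theorem of Benedetto-Ingram-Jones-Levy \cite{BIJL} on $p$-adic attracting cycles, and the equidistribution of small points on the Berkovich line.
\item[(b)] Ferraguti-Pagano \cite{FP26} classify the backward orbits which contain infinitely many points of $\PP^1(K^\ab)$. They use Yuan's equidistribution theorem and the classification of $(f,f)$-periodic curves in $\PP^1\times\PP^1$.
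\item[(c)] Ji-Song-Xie \cite{JSX} classify the virtually abelian arboreal Galois groups of polarized endomorphisms in every dimension. They use Yuan's theorem and a rigidity theorem for commuting endomorphisms.
\end{itemize}

From Leung-Petsche we take the plan of working at a place $v$ where $\alpha$ has periodic reduction, lifting inverse images of $\alpha$ to $K_v$, and observing that in the abelian case their Galois conjugates also lie in $K_v$. What we add is a count. For a PCF map and almost every $v$, the points of $f^{-n}(\alpha)$ remain distinct modulo $v$. At most $q_v+1$ of them can therefore be $K_v$-rational, where $q_v$ is the size of the residue field. So in the abelian case the lifted points have degree at most $q_v+1$ over $K$, whatever the value of $n$, and this contradicts Northcott's theorem. We also find the place $v$ without Diophantine approximation. In this way all three of the theorems in (a) are removed, as the table shows.

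\medskip
\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{LP} & In this paper \\
\hline
Finding $v$ & $S$-unit equation & Pigeonhole and Northcott \\
Lifting to $K_v$ & Attracting cycles and Hensel & A discriminant and Hensel \\
Contradiction & Berkovich equidistribution & Counting and Northcott \\
\hline
\end{tabular}
\end{center}
\medskip

The ingredients of the count have precedents. Distinctness modulo $v$ is the mechanism behind the finite ramification theorems of Aitken-Hajir-Maire \cite{AHM} and Cullinan-Hajir \cite{CH}. Pagano \cite{Pagano} compared the number of inverse images with the size of the residue field at a completely split prime, in order to bound $[K_n:K]$ from below for PCF polynomials under GRH. Northcott's theorem is applied to backward orbits in \cite{FOZ} Remark 2.2.

Besides Hensel's lemma and the basic properties of good reduction, the proof quotes only the following two facts about the absolute logarithmic Weil height $h$ (\cite{SilvermanBook} Theorems 3.11 and 3.7).
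\begin{itemize}
\item[{\bf (H1)}] There is a constant $C\geq0$, depending only on $f$, such that $h(f(x))\geq d\,h(x)-C$ for all $x\in\PP^1(\Kbar)$.
\item[{\bf (H2)}] (Northcott) A subset of $\PP^1(\Kbar)$ whose points have bounded height and bounded degree over $K$ is finite.
\end{itemize}

The proof of Theorem \ref{MainThm} is complete at the end of $\S$ \ref{ProofSect}. In $\S$ \ref{GeneralSect} we show that the method also handles maps which are not PCF. The resulting statement was first obtained by combining \cite{LP} with \cite{FOZ}.

\begin{thm}\label{GeneralThm}
Theorem \ref{MainThm} remains true without the hypothesis that $f$ is PCF.
\end{thm}

\section{Inverse images at a place of good reduction}\label{LocalSect}

For a non-Archimedean place $v$ of $K$, let $\Ocal_v$ be the ring of integers of the completion $K_v$, and let $\FF_v$ be its residue field, of order $q_v$. Each point of $\PP^1(K_v)$ has coordinates $(a:b)$ which are {\em normalized}, meaning that $\max(|a|_v,|b|_v)=1$, and its reduction is then $(\bar a:\bar b)\in\PP^1(\FF_v)$.

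Write $f=(P:Q)$ with coprime binary forms $P,Q$ of degree $d$ over $K$. The map $f$ has {\em good reduction} at $v$ if, after a common scaling, these forms have coefficients in $\Ocal_v$ and their resultant is a unit. This holds, with no scaling needed, for all but finitely many $v$. At such a place $\bar f=(\bar P:\bar Q)$ has degree $d$, we have $\overline{f(x)}=\bar f(\bar x)$, and each iterate $f^n=(P_n:Q_n)$ has good reduction equal to $\bar f^n$ (\cite{SilvermanBook} Theorem 2.18). In particular, reduction gives a map $X_n\to Y_n$ between the sets
\begin{equation}\label{XY}
X_n=\{x\in\PP^1(K_v)\mid f^n(x)=\alpha\},\qquad
Y_n=\{y\in\PP^1(\FF_v)\mid \bar f^n(y)=\bar\alpha\}.
\end{equation}

If $\alpha=(a:b)$ is normalized, then $X_n$ is the set of $K_v$-rational zeros of the form $F_n=bP_n-aQ_n$ of degree $d^n$, and $Y_n$ is the set of $\FF_v$-rational zeros of the nonzero form $\bar F_n$. Hensel's lemma, applied in the coordinate $x$ or $1/x$, says that a point of $Y_n$ which is a simple zero of $\bar F_n$ is the reduction of exactly one point of $X_n$.

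Let $\Pi=\{f^n(c)\mid c\text{ a critical point of }f,\ n\geq1\}$ be the postcritical set of $f$.

\begin{lem}\label{LiftLemma}
Suppose that $\Pi$ is a finite subset of $\PP^1(K)$ and that $\alpha\notin\Pi$. Then for all but finitely many $v$, the reduction map $X_n\to Y_n$ is bijective for every $n\geq1$.
\end{lem}

\begin{proof}
The discriminant $\Delta(s,t)$ of the binary form $tP-sQ$ is a form in $s$ and $t$. It vanishes exactly when $(s:t)$ has fewer than $d$ inverse images, that is, at the critical values of $f$. Hence
\[
\Delta(s,t)=\lambda\prod_i(b_is-a_it)
\]
with $\lambda\in K^\times$, $a_i,b_i\in K$, and $(a_i:b_i)\in\Pi$. Discarding finitely many $v$, we may assume that $P$ and $Q$ are $v$-integral with unit resultant, that $\lambda$ is a unit, and that each $(a_i:b_i)$ is normalized. Since $\Pi$ is finite and $\alpha\notin\Pi$, we may likewise assume that $\bar\alpha$ is not in the reduction $\bar\Pi$ of $\Pi$.

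The discriminant of a binary form is a polynomial over $\ZZ$ in its coefficients, so it commutes with reduction. Thus every point of $\PP^1(\overline{\FF}_v)$ outside $\bar\Pi$ has $d$ distinct inverse images under $\bar f$. These again lie outside $\bar\Pi$, because $\bar f(\bar\Pi)\subseteq\bar\Pi$. By induction, $\bar\alpha$ has $d^n$ distinct inverse images under $\bar f^n$. So every zero of $\bar F_n$ is simple, and Hensel's lemma applies.
\end{proof}

\section{Periodic reduction by the pigeonhole principle}\label{PeriodicSect}

The next statement is the nontrivial case of \cite{LP} Theorem 4, which is proved there in two ways by Diophantine approximation. Those arguments show that only finitely many points in the orbit of $\alpha$ are $S$-integral with respect to $\alpha$. But it suffices to know that not all of them are, and this follows from continuity: the orbit cannot come $v$-adically close to $\alpha$ twice in quick succession. The use of the pigeonhole principle on the set $S$ is in the spirit of Runge's method.

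\begin{thm}\label{PeriodicThm}
If $\alpha$ is not preperiodic for $f$, then $\bar\alpha$ is periodic for $\bar f$ at infinitely many places of good reduction.
\end{thm}

\begin{proof}
An element of $\PGL_2(K)$ has good reduction at all but finitely many places, so we may change coordinates and take $\alpha=\infty$. The points $x_n=f^n(\infty)$, $n\geq1$, are then distinct elements of $K$. If the theorem fails, there is a finite set $S$ of places, containing the Archimedean ones, outside of which no $x_n$ reduces to $\infty$. That is,
\begin{equation}\label{Integral}
|x_n|_v\leq1\qquad\text{for all $n\geq1$ and all $v\notin S$.}
\end{equation}

Let $N=|S|$. For each $k\geq1$, the rational function $f^k$ takes the finite value $x_k$ at $\infty$, so at any given place it is bounded near $\infty$. Hence any sufficiently large $R\geq1$ has the property that, for all $x\in K$, $v\in S$, and $1\leq k\leq N$,
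\begin{equation}\label{NoReturn}
|x|_v>R\quad\Longrightarrow\quad|f^k(x)|_v\leq R.
\end{equation}

Consider any $N+1$ consecutive terms of the sequence $(x_n)$. By (\ref{NoReturn}), for each of the $N$ places $v\in S$, at most one of these terms has $|x_n|_v>R$. So one of the terms has $|x_n|_v\leq R$ for all $v\in S$, and by (\ref{Integral}) its height is at most $N\log R$. Taking disjoint blocks of terms, we obtain infinitely many elements of $K$ of bounded height, contrary to {\bf (H2)}.
\end{proof}

\section{The proof of Theorem \ref{MainThm}}\label{ProofSect}

The following criterion takes the place of the equidistribution theorem.

\begin{prop}\label{CountProp}
Suppose that $\alpha$ is not periodic for $f$, and that there are a place $v$ and a constant $B$ for which the sets $X_n$ of {\rm (\ref{XY})} satisfy $1\leq|X_n|\leq B$ for all $n\geq1$. Then $\Gal(K_\infty/K)$ is non-abelian.
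\end{prop}

\begin{proof}
Fix a $K$-embedding of $\Kbar$ in $\overline{K}_v$, so that $X_n=f^{-n}(\alpha)\cap\PP^1(K_v)$, and choose $\beta_n\in X_n$ for each $n$. These points are distinct, since $\beta_m=\beta_n$ with $m<n$ would give $f^{n-m}(\alpha)=\alpha$. They have height at most $H=\max(h(\alpha),C)$, since by {\bf (H1)} the bound $h(f(x))\leq H$ implies $h(x)\leq(H+C)/d\leq H$.

Suppose that $\Gal(K_\infty/K)$ is abelian. Then the subextension $K(\beta_n)/K$ is Galois, so every $K$-conjugate of $\beta_n$ is defined over $K(\beta_n)\subseteq K_v$. Each conjugate also solves $f^n(x)=\alpha$, and hence belongs to $X_n$. Therefore
\[
[K(\beta_n):K]\leq|X_n|\leq B
\]
for all $n$, which contradicts {\bf (H2)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
As $f$ is PCF, the set $\Pi$ is finite and consists of preperiodic points, so $\alpha\notin\Pi$. Replacing $K$ by a finite extension replaces $\Gal(K_\infty/K)$ by a subgroup, so we may assume that $\Pi\subseteq\PP^1(K)$. By Lemma \ref{LiftLemma} and Theorem \ref{PeriodicThm}, there is a place $v$ of good reduction at which $\bar\alpha$ is periodic and $|X_n|=|Y_n|$ for all $n$. The cycle of $\bar\alpha$ lies in $\PP^1(\FF_v)$ and is permuted by $\bar f$, so it meets every $Y_n$. Thus
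\[
1\leq|X_n|=|Y_n|\leq|\PP^1(\FF_v)|=q_v+1
\]
for all $n\geq1$, and Proposition \ref{CountProp} finishes the proof.
\end{proof}

\begin{rem}
The map $f(x)=x^2$ over $\QQ$ illustrates the argument. The point $\alpha=2$ has period $2$ modulo $7$, and $x^{2^n}=2$ has exactly two solutions in $\QQ_7$ for each $n\geq1$. In an abelian tower all of these solutions would have degree at most $2$. The argument fails, as it must, for the abelian examples $\alpha=\pm1$. For $\alpha=1$ the points $\beta_n$ need not be distinct, and $\alpha=-1$ is not periodic modulo any odd prime.
\end{rem}

\section{Removing the PCF hypothesis}\label{GeneralSect}

For a general map, the cycle of $\bar\alpha$ may contain a critical point of $\bar f$. We exclude this by means of tame ramification, an obstruction used for quadratic polynomials by Ferraguti-Pagano (\cite{FP20} Lemma 3.11). The standard fact we need is that, in a finite abelian extension of $K$ of degree prime to $q_v$, the ramification index of $v$ divides $q_v-1$. Indeed, the inertia group is tame, hence cyclic, and conjugation by a Frobenius element acts on it both trivially and as $\tau\mapsto\tau^{q_v}$.

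\begin{proof}[Proof of Theorem \ref{GeneralThm}]
Change coordinates so that $\alpha=0$. By Theorem \ref{PeriodicThm}, there is a place $v$ of good reduction and residue characteristic $p>d$ at which $\bar\alpha$ lies in a cycle $Z\subseteq\PP^1(\FF_v)$ of $\bar f$. Let $e(y)\leq d$ be the local degree of $\bar f$ at $y$. A point $y\in Y_n$ is a zero of $\bar F_n$ of multiplicity
\begin{equation}\label{Mult}
e(y)\,e(\bar f(y))\cdots e(\bar f^{n-1}(y)).
\end{equation}

\medskip

{\bf Case 1:} $e(y)=1$ for all $y\in Z$. The point of $Z\cap Y_n$ is then a simple zero of $\bar F_n$, so $X_n$ is nonempty by Hensel's lemma. The orbit of any $y\in Y_n$ ends in $Z$, so it visits each point outside $Z$ at most once, and the product (\ref{Mult}) is at most $d^{q_v}$. By Gauss's lemma, this multiplicity bounds the number of points of $X_n$ reducing to $y$. Hence $1\leq|X_n|\leq(q_v+1)d^{q_v}$, and Proposition \ref{CountProp} applies.

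\medskip

{\bf Case 2:} $e(y)>1$ for some $y\in Z$. Put $m=|Z|$ and $g=f^m$, so that $\bar g$ vanishes to order at least $2$ at $0$. By good reduction, $g^n=A_n/B_n$ with $A_n,B_n\in\Ocal_v[x]$, $\bar A_n\neq0$, and $|B_n(0)|_v=1$. Write $A_1=c_0+c_1x+\cdots$. Then $|c_0|_v<1$ and $|c_1|_v<1$, while $c_0\neq0$ because $0$ is not periodic for $f$. It follows that $|g(x)|_v=|c_0|_v$ whenever $|x|_v\leq|c_0|_v$, and so
\[
|A_n(0)|_v=|g^n(0)|_v=|c_0|_v\qquad\text{for all }n\geq1.
\]

Let $\ord_v$ be the valuation on $\overline K_v$ with $\ord_v(K_v^\times)=\ZZ$. Since $\bar A_n$ vanishes to order at least $2^n$ at $0$, the Newton polygon shows that $A_n$ has at least $2^n$ roots of positive valuation, counted with multiplicity, and that the valuations of all such roots sum to $\ord_v(c_0)$. Thus some $\beta\in f^{-mn}(0)$ satisfies $0<\ord_v(\beta)\leq2^{-n}\ord_v(c_0)$, and the ramification index of $v$ in $K_{mn}$ tends to infinity with $n$.

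On the other hand, each $K_{j+1}/K_j$ is a compositum of splitting fields of polynomials of degree at most $d<p$, so $[K_{mn}:K]$ is prime to $p$. If $\Gal(K_\infty/K)$ were abelian, these ramification indices would all divide $q_v-1$, which is impossible.
\end{proof}

\end{document}
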